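\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\U}{{\rm U}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Groups at infinity]{Groups at infinity, K\"ahler blow-ups, and anti-self-dual ALE metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove three related results.
\begin{itemize}
\item (i) With exactly four exceptions, every finite subgroup of $\SO(4)$ acting freely on $S^3$ is the group at infinity of a scalar-flat anti-self-dual ALE manifold. This settles a question of Lock and Viaclovsky. We also determine the groups for which the manifold can be simply connected.
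\item (ii) An asymptotically Euclidean K\"ahler orbifold surface whose scalar curvature is nonnegative, and compactly supported in the smooth locus, admits a scalar-flat K\"ahler metric after finitely many smooth points are blown up.
\item (iii) Every non-cyclic quotient surface singularity whose resolution graph contains no $D_4$ is the only singular point of such an orbifold.
\end{itemize}
\end{abstract}
\maketitle

\section{Introduction}

This article determines which flat cones $\RR^4/G$ can model the end of a scalar-flat anti-self-dual four-manifold. Throughout, $G\subset\SO(4)$ is finite, acts freely on $S^3$, and is considered up to conjugacy in $\SO(4)$.

A connected oriented Riemannian four-manifold is \textit{asymptotically locally Euclidean (ALE)}, with \textit{group at infinity} $G$, if the complement of a compact set has an orientation-preserving identification with the complement of a ball in $\RR^4/G$ in which $\partial^k(g_{ij}-\delta_{ij})=O(r^{-\tau-k})$ for some $\tau>0$ and all $k\geq0$. It is \textit{anti-self-dual} if $\mathcal W^+=0$. Scalar-flat anti-self-dual ALE spaces arise as bubbles when anti-self-dual metrics degenerate \cite{TV}.

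Each $G$ is conjugate either to a subgroup $\Gamma\subset\U(2)$, or to the group $\overline\Gamma$ obtained by conjugating such a subgroup by a reflection \cite{Scott}. Cyclic groups are always of the first kind. The non-cyclic $\Gamma$ are listed in Table~\ref{groups}, where $2m$ is the number of scalar matrices in $\Gamma$ and the $\alpha_j$ are the orders of the cone points of $\CP^1/\Gamma$. The binary polyhedral groups are those with $m=1$, and $I_7\cong\ZZ/7\ZZ\times I_1$.

\begin{table}[ht]
\caption{Non-cyclic subgroups of $\U(2)$ acting freely on $S^3$}
\label{groups}
\begin{tabular}{llll}
\hline
$\Gamma$ & Conditions & $(\alpha_1,\alpha_2,\alpha_3)$ & Order\\
\hline\hline
$D_{m,n}$ & $(m,n)=1$, $n\geq2$ & $(2,2,n)$ & $4mn$\\
$T_m$ & $(m,2)=1$ & $(2,3,3)$ & $24m$\\
$O_m$ & $(m,6)=1$ & $(2,3,4)$ & $48m$\\
$I_m$ & $(m,30)=1$ & $(2,3,5)$ & $120m$\\
\hline
\end{tabular}
\end{table}

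\subsection{Groups at infinity}
Scalar-flat K\"ahler surfaces are anti-self-dual. By work of Kronheimer \cite{Kr}, LeBrun \cite{Le88}, Calderbank--Singer \cite{CS} and Lock--Viaclovsky \cite{LVsm}, the minimal resolution of $\CC^2/\Gamma$ carries a scalar-flat K\"ahler ALE metric for every $\Gamma\subset\U(2)$. So these groups all occur, on simply connected manifolds.

For non-cyclic $\Gamma$, no K\"ahler ALE space has group $\overline\Gamma$. Viaclovsky asked whether anti-self-dual examples exist when $\Gamma$ is binary polyhedral \cite{Vi}. Lock and Viaclovsky \cite{LV} constructed examples with fundamental group $\ZZ/2\ZZ$ for all $\overline{D_{m,n}}$, and left open the families $\overline{T_m}$, $\overline{O_m}$ and $\overline{I_m}$. Our main result decides every case.

\begin{theorem}\label{main}
Let $G\subset\SO(4)$ be a finite subgroup acting freely on $S^3$.
\begin{itemize}
\item[(i)] There is a scalar-flat anti-self-dual ALE manifold with group at infinity $G$ if and only if $G$ is not one of
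\[
\overline{T_1},\qquad\overline{O_1},\qquad\overline{I_1},\qquad\overline{I_7}.
\]
\item[(ii)] There is a simply connected one if and only if, in addition, $G$ is not $\overline{D_{m,n}}$ with $n\geq2m$.
\end{itemize}
\end{theorem}

The proof is in Section~\ref{sec_main}. The four exceptions are already known in topology. Choe and Park \cite[Propositions 4.4 and 4.5]{CP} showed that the corresponding space forms are the only ones which do not bound definite four-manifolds of both signs. The non-existence in (i) follows quickly from this, and we include a short argument which also covers (ii). The substance of Theorem~\ref{main} is the existence of the metrics.

\begin{remark}
The examples of \cite{LV} can be taken to have a circle of isometries. Our construction gives no such symmetry, and no explicit bound on the second Betti number.
\end{remark}

\subsection{Scalar-flat blow-ups}
Our examples are conformally K\"ahler away from one point. We place $\Gamma$ at an orbifold point of a scalar-flat K\"ahler surface with a Euclidean end, and then exchange that point with infinity by a conformal change.

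Call a connected K\"ahler orbifold surface with isolated singularities \textit{asymptotically Euclidean (AE)} if the complement of a compact set is biholomorphic to the complement of a ball in $\CC^2$, and in these coordinates the metric satisfies the decay condition above with $\tau=2$.

\begin{theorem}\label{blowup}
Let $X$ be an AE K\"ahler orbifold surface whose scalar curvature is nonnegative and has compact support in the smooth locus. Then the blow-up of $X$ at a suitable finite set of smooth points admits a scalar-flat AE K\"ahler orbifold metric.
\end{theorem}

This is proved in Section~\ref{sec_blowup}. The idea of cancelling curvature by a dense collection of small bubbles is due to Taubes \cite{Ta}, in the anti-self-dual setting. For compact K\"ahler surfaces, existence of scalar-flat or constant scalar curvature metrics after many blow-ups is proved by other methods in \cite{LS,KLP,SD}. The gluing of a fixed number of Burns metrics, which changes the scalar curvature only slightly, is carried out in \cite{AP,Br}. Here the number of points tends to infinity as their size tends to zero. Like Sha \cite{Sha}, we prescribe the scalar curvature as a measure rather than as a function.

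\subsection{Orbifolds of nonnegative scalar curvature}
We say that a non-cyclic $\Gamma\subset\U(2)$ \textit{contains $D_4$} if, in the minimal resolution of $\CC^2/\Gamma$, the central curve and its three neighbors all have self-intersection $-2$.

\begin{theorem}\label{model}
Let $\Gamma$ be a group in Table~\ref{groups} which does not contain $D_4$. Then there is an orbifold $X$ satisfying the hypotheses of Theorem~\ref{blowup} which has a single singular point $o$, with orbifold group $\Gamma$, and for which $X\setminus\{o\}$ is simply connected.
\end{theorem}

This is proved in Section~\ref{sec_model}. The construction is motivated by Spivakovsky's sandwiched singularities \cite{Sp}, which are those lying on proper modifications of a smooth surface.

\section{Background}

\subsection{Minimal resolutions}
Let $\Gamma$ be as in Table~\ref{groups}. By \cite{Bri}, the exceptional divisor of the minimal resolution of $\CC^2/\Gamma$ consists of a central rational curve of self-intersection $-b\leq-2$ and three Hirzebruch--Jung strings. Read from the center, these are given by the continued fractions of $\alpha_j/\beta_j$, where $0<\beta_j<\alpha_j$ are coprime. In particular, the first curve of the $j$th string has self-intersection $-\lceil\alpha_j/\beta_j\rceil$. Put
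\begin{equation}\label{slopes}
d_1=-\frac12,\qquad d_2=-\frac{\beta_2}{\alpha_2},\qquad d_3=b-\frac{\beta_3}{\alpha_3},\qquad e=d_1+d_2+d_3.
\end{equation}
Let $\Sigma=\CP^1/\Gamma$, with cone points $p_1,p_2,p_3$. Then $(\CC^2\setminus\{0\})/\Gamma$ is the complement of the zero section in the orbifold line bundle $\mathcal O(-\sum d_jp_j)$ over $\Sigma$ \cite{Pi}. This bundle is a quotient of $\mathcal O(-2m)$ by a group of order $|\Gamma|/2m$, so $e=4m^2/|\Gamma|$.

\begin{lemma}\label{D4}
The groups containing $D_4$ are $T_1$, $O_1$, $I_1$, $I_7$, and $D_{m,n}$ with $n\geq2m$.
\end{lemma}

\begin{proof}
The condition is that $b=2$ and every $\beta_j/\alpha_j\geq1/2$. For $D_{m,n}$ we have $m/n=e=b-1-\beta_3/n$, so it reads $m/n\leq1/2$. In the other families it forces $\beta_2/\alpha_2=2/3$ and $\beta_3/\alpha_3=2/3$, $3/4$, $4/5$ or $3/5$. Then $e=1/6$, $1/12$, $1/30$ or $7/30$ respectively.
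\end{proof}

\subsection{K\"ahler metrics with a circle action}\label{ansatz}
We use LeBrun's ansatz \cite{Le91}, written in terms of a potential. Let $\Sigma^\circ=\Sigma\setminus\{p_1,p_2,p_3\}$, let $w$ be a local holomorphic coordinate, and let $\Delta$ be the flat Laplacian in $w$. Suppose that $F(w,z)$, with $z$ real, satisfies $W:=F_{zz}>0$ and $\Delta F<0$. Then
\[
g=g_z+W\,dz^2+W^{-1}(d\theta-*d_\Sigma F_z)^2,\qquad g_z=-\Delta F\,|dw|^2,
\]
with $\theta\in\RR/2\pi\ZZ$, is K\"ahler. The moment map is $z$, and the $g_z$ are the reduced metrics. The scalar curvature is
\begin{equation}\label{toda}
s=-\frac{\Delta u+(e^u)_{zz}}{We^u},\qquad\text{where } e^u=-\frac{\Delta F}{W}.
\end{equation}
Suppose $h_0(w)$ and $h_1(w)$ are harmonic, and the periods of $*dh_1$ lie in $2\pi\ZZ$. Adding $h_0+zh_1$ to $F$ then only changes the coordinate $\theta$. We call this a change of gauge.

Let $w$ be centered at $p_j$, and write $w=\zeta^\alpha$. Suppose that
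\begin{equation}\label{pole}
F-a(z)\log|w|\quad\text{is smooth in }(\zeta,z),
\end{equation}
where $a$ is affine, and that $W$ and $g_z$ are positive at $\zeta=0$. If the slope $a'$ is rational with denominator $\alpha$, then $g$ extends smoothly over $p_j$. Indeed, $\theta-a'\arg w$ is a fiber coordinate over the $\zeta$-disc, and the deck group acts freely on the total space. If \eqref{pole} holds at each $p_j$ with coefficient $a_j$, then $g_z$ has area $2\pi\sum a_j(z)$.

Let $g_\Sigma$ be the round orbifold metric of area $2\pi$ on $\Sigma$, and let $K>0$ be its curvature. Choose $P$ on $\Sigma^\circ$ with $-\Delta P\,|dw|^2=e\,g_\Sigma$ and with singularity $d_j\log|w|$ at $p_j$. Then
\begin{equation}\label{calabi}
F=zP+f(z),\quad f''=\frac{ez}{A(z)}\qquad\text{has}\qquad s=\frac{2K-A''}{ez}.
\end{equation}
The choice $A=Kz^2$ gives the flat cone $\CC^2/\Gamma$.

\subsection{Toric metrics}\label{toric}
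Where $F$ depends only on $z$ and $\tau=\log|w|$, the metric is toric. Its moment coordinates are $y=-F_\tau$ and $z$, and its symplectic potential is $U=F+y\tau$. We recall some facts from \cite{Gu,Ab}. The scalar curvature is
\begin{equation}\label{abreu}
s=-\sum\partial_a\partial_bH^{ab},\qquad H=(\Hess U)^{-1}.
\end{equation}
Let the edges of the moment region be $\ell_i=0$, with $d\ell_i$ primitive, integral and inward pointing. We consider potentials
\begin{equation}\label{labels}
U=\tfrac12\sum c_i\ell_i\log\ell_i+\text{a smooth function}
\end{equation}
with positive Hessian in the interior and along each edge. For these, $H$ is smooth up to the boundary. We call $c_i$ the \textit{label} of the edge; the cone angle there is $2\pi/c_i$. The metric is smooth if all labels are $1$ and the two $d\ell_i$ at each vertex form a basis of $\ZZ^2$.

If \eqref{pole} holds but $a'$ has denominator $\alpha'$, then $y+a(z)$ is a positive smooth multiple of $|\zeta|^2$, while $U_y=\tau$. So there is an edge $\ell=\alpha'(y+a(z))$ with label $\alpha/\alpha'$.

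\begin{lemma}\label{smooth}
Let $U$ be as in \eqref{labels} on a compact neighborhood of a segment of an edge $\ell=0$ with label $c>1$, and let $\eta>0$. There is a function $k(\ell)$, vanishing for $\ell\geq\eta$, such that $U+k(\ell)$ has label $1$ on this edge, the same labels on the others, and scalar curvature at least $s-\eta$.
\end{lemma}

\begin{proof}
Cover the segment by finitely many charts with affine coordinates $(\ell,t)$. Near a vertex, take $t$ to define the adjacent edge. Then
\[
\Hess U=(\psi^{-1}+A)\,d\ell^2+2B\,d\ell\,dt+C\,dt^2,\qquad\psi=2\ell/c,
\]
with $A$, $B$ and $1/C$ smooth. Adding $k(\ell)$ changes only $\psi(\ell)$. Put $A_1=A-B^2/C$. The Hessian is positive for small $\psi>0$, and
\[
H^{11}=\frac{\psi}{1+A_1\psi},\qquad H^{12}=-\frac BCH^{11},\qquad H^{22}=\frac1C+\frac{B^2}{C^2}H^{11}.
\]
Hence $s=-\psi''(1+A_1\psi)^{-2}+\Theta(\ell,t,\psi,\psi')$ with $\Theta$ smooth.

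Fix a cutoff $\chi(\ell)$ which equals $1$ near $0$ and has small support, and replace $\psi$ by
\[
2\ell/c+(2-2/c)\,\delta\,(1-e^{-\ell/\delta})\chi(\ell).
\]
Now $\psi'(0)=2$, so the label is $1$. Put $E=(2-2/c)e^{-\ell/\delta}$. Where $\chi=1$, the change in $s$ is at least $E/(2\delta)-C'(E+\delta)$, which is at least $-C'\delta$ for small $\delta$. Elsewhere $\psi$ changes by $O(\delta)$ in $C^2$. Take $\delta$ small.
\end{proof}

\section{Orbifolds of nonnegative scalar curvature}\label{sec_model}

In this section we prove Theorem~\ref{model}. Starting from the vertex of $\CC^2/\Gamma$ and moving outward in $z$, we insert fixed points of the circle action which lower the slopes $d_j$ until the level sets become $S^3$. We then open the metric out to a Euclidean end.

\subsection{The slopes}
A rational number $d$ with denominator $\alpha$ has a lower Farey neighbor $d^-$, with denominator $\alpha^-\leq\alpha$ and $d-d^-=1/(\alpha\alpha^-)$. Here $\alpha^-<\alpha$ unless $d$ is an integer, in which case $d^-=d-1$. The sequence $d,d^-,d^{--},\dots$ passes through every integer less than $d$. We follow the sequence of each $d_j$ as far as a term $d_j'$, chosen as follows.
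\begin{itemize}
\item If $b\geq3$, take $(d_1',d_2',d_3')=(-\frac12,-1,2)$.
\item If $b=2$, then since $\Gamma$ does not contain $D_4$ we may assume that $d_2>-\frac12$, exchanging the last two strings if necessary. A fraction strictly between $d^-$ and $d$ has denominator at least $\alpha+\alpha^-$, so the sequence of $d_2$ passes through $-\frac12$. Let $d_2'$ be the preceding term, and take $d_1'=-\frac12$ and $d_3'=1$.
\end{itemize}
In both cases, for some odd $n\geq1$,
\begin{equation}\label{final}
d_1',d_2',d_3'\ \text{have denominators}\ 2,n,1,\qquad d_1'+d_2'+d_3'=\frac1{2n}.
\end{equation}
Let $a_j(t)$ be a concave piecewise affine function, equal to $d_jt$ for $t\leq0$, whose slopes run through the sequence from $d_j$ to $d_j'$. Place all breakpoints in an interval $(0,M)$.

For later use, fix $L>M+2$ and a smooth function $\psi_0:\RR\to[0,1]$ with $\psi_0=1$ for $t\leq M$, $\psi_0=0$ for $t\geq L-2$, and $|\psi_0''|\leq K/2$.

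\subsection{Inserting fixed points}
Near $p_j$ use the coordinate $w=\zeta^{\alpha_j}$ in which
\[
g_\Sigma=(1-q)|d\zeta|^2,\qquad 1-q=(1+K|\zeta|^2/4)^{-2}.
\]
There, up to gauge, $P$ depends only on $|\zeta|$. The potential of a Gibbons--Hawking monopole is
\[
\Phi(\zeta,t)=t\log\frac{R+t}{|\zeta|}-R,\qquad R=(|\zeta|^2+t^2)^{1/2}.
\]
It satisfies $\Phi_{tt}=-\Delta_\zeta\Phi=1/R$, and $\Phi+|t|\log|\zeta|$ is smooth for $t\neq0$.

By a partition of unity, choose a smooth function $E$ on $\Sigma^\circ\times\RR$ with the following properties.
\begin{itemize}
\item For $t\leq-1$, $E=tP$. For $t\geq M$, $E=\sum_ja_j(t)\chi_j\log|w|$, where $\chi_j$ is a cutoff near $p_j$.
\item Near $\{p_j\}\times[0,\infty)$, $E$ depends only on $|\zeta|$ and $t$.
\item If $t_0$ is not a breakpoint of $a_j$, then $E-a_j(t)\log|w|$ is smooth in $(\zeta,t)$ near $(p_j,t_0)$.
\item If the slope of $a_j$ drops by $2k/\alpha_j$ at $t_0$, then $E=k\Phi(\zeta,t-t_0)+\bar a(t)\log|w|$ near $(p_j,t_0)$, where $\bar a$ is the mean of the two affine pieces.
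\end{itemize}
We call the points $(p_j,t_0)$ in the last item \textit{vertices}. For a large constant $\Lambda$, put $t=z-\Lambda/e$ and
\begin{equation}\label{F}
F=\frac\Lambda eP+\frac\Lambda2t^2+E,\qquad t\leq L.
\end{equation}

For $t\leq-1$ this is \eqref{calabi} with $A=ez/\Lambda$. In $0<z<1$, replace $A$ by a smoothing of $\min(Kz^2,ez/\Lambda)$ with $A''\leq2K$. Then $s\geq0$ for $t\leq-1$, and the metric is flat near an orbifold point $o$ with group $\Gamma$.

\begin{lemma}\label{positive}
For large $\Lambda$, the potential \eqref{F} has $s>0$ on $-1\leq t\leq L$ away from the vertices. Outside any fixed neighborhood of the vertices, $\Lambda s\to2K$ uniformly as $\Lambda\to\infty$.
\end{lemma}

\begin{proof}
Outside such a neighborhood, $W/\Lambda\to1$ and $g_z/W\to g_\Sigma$ smoothly in orbifold charts. The second statement follows from \eqref{toda}.

It remains to treat a neighborhood of a vertex which does not depend on $\Lambda$. Translate so that $t_0=0$, and use the coordinate $\zeta$. Then $W=\Lambda+k/R$ and $-\Delta F=\Lambda(1-q)+k/R$, so
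\[
f:=e^u=1-q\chi,\qquad\chi(R)=\frac{\Lambda R}{\Lambda R+k}.
\]
We have $\chi'>0$ and $R\chi''=-2\chi\chi'\geq-2\chi'$. These give $\Delta\chi\geq-\chi'/R$ and $\Delta\chi+\chi_{tt}\geq0$. On a fixed small disc, $\Delta q>0$ and $|\zeta|q'\geq q\geq0$, where $q'=dq/d|\zeta|$. Since
\[
\Delta(q\chi)=\chi\Delta q+2|\zeta|q'\chi'/R+q\Delta\chi,
\]
it follows that $\Delta f<0$ and $\Delta f+f_{tt}<0$ for $R>0$. As $0<f\leq1$,
\[
\Delta u+(e^u)_{tt}\leq\frac{\Delta f}{f}+f_{tt}\leq\Delta f+f_{tt}<0.\qedhere
\]
\end{proof}

The metric is toric near $\{p_j\}\times[0,L]$. Its moment region is bounded by a convex chain of edges, one for each affine piece of $a_j$. By Section~\ref{toric}, the first label is $1$ and all labels are at least $1$. Consecutive slopes are Farey neighbors, so consecutive normals form a basis of $\ZZ^2$.

Let us check that \eqref{labels} holds at a vertex. After an affine change of moment coordinates, we may drop the multiple of $\log|w|$ from $F$ and take $\tau=\log|\zeta|$. Then $y=kR+\eta(R^2-t^2)$, with $\eta$ smooth and $\eta(0)=0$. So $R$ is a smooth function of $(y,t)$, and $R\pm t$ is a positive smooth multiple of $y\pm kt$. Moreover
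\[
U_y=\tfrac12\log(R^2-t^2),\qquad U_t=\tfrac k2\log\frac{R+t}{R-t}+\text{a smooth function}.
\]
Hence $U-\frac12\sum_\pm(y\pm kt)\log(y\pm kt)$ is smooth, as required.

In particular $s$ is smooth and nonnegative up to the vertex. Let $\ell=0$ be an edge through the vertex, with label $c$. By \eqref{abreu}, the variation $\dot U=\ell^2$ gives $\dot s=16/c^2$ at the vertex. Adding a small positive multiple of $\ell^2$, cut off near the vertex, therefore makes $s$ positive there as well.

Now apply Lemma~\ref{smooth}, with $\eta$ small, to each edge with label greater than $1$ in turn. We obtain a K\"ahler metric on $\{t\leq L\}$ which is smooth except at $o$. It has $s\geq0$ everywhere, and $\Lambda s\geq K$ for $M\leq t\leq L$.

For $M\leq t\leq L$, the symplectic potential near $p_j$ has the form $U_j(\ell)+\Lambda t^2/2$, and Lemma~\ref{smooth} preserves this form. So on this interval we still have
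\begin{equation}\label{split}
F=F_0(w)+tF_1(w)+\Lambda t^2/2,\qquad F_1=\textstyle\sum_jd_j'\chi_j\log|w|.
\end{equation}
The reduced metrics are now orbifold metrics with cone orders $2,n,1$. By \eqref{toda}, their Gauss curvature is $s/2>0$. By \eqref{final}, their area is $\pi z'/n$, where $z'>0$ differs from $t$ by a constant.

\subsection{The Euclidean end}
We modify and extend the metric in three steps.

\smallskip
\textit{Step 1: shortening the circles.} For $0<\kappa<1$ let $\psi=\kappa+(1-\kappa)\psi_0$. In \eqref{split}, replace $\Lambda t^2/2$ by a function with second derivative $\Lambda/\psi$. By \eqref{toda}, $\Lambda s$ changes by
\[
-\psi''-2\psi'\,\Delta F_1/\Delta F=-\psi''+O(\Lambda^{-1}).
\]
The error is uniform in $\kappa$. It is also independent of the smoothing, because $F_1$ is harmonic near the $p_j$. So, if $\Lambda$ was chosen large, $s$ remains positive for every $\kappa$. For $t\geq L-2$ we now have $W=\Lambda/\kappa$.

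\smallskip
\textit{Step 2: changing the reduced metrics.} On flat $\CC^2$ put $x_i=|z_i|^2/2$, and consider the circle action with moment map $z'=2x_1+nx_2$. Identify its reduced spaces with the sphere $\Sigma$ so that the points of orders $2$ and $n$ are $p_1$ and $p_2$. Let $F^\flat$ be the potential.

The slopes of $F^\flat$ satisfy \eqref{final}, and this determines them modulo $\ZZ$. So the logarithmic coefficients of $F^\flat$ and of \eqref{split} differ by affine functions with integer slopes and sum zero. After a change of gauge they agree. The reduced metrics of $F^\flat$ have positive curvature by the one-dimensional case of \eqref{abreu}: they have $H=(A/\sigma+B/(1-\sigma))^{-1}$ with $A,B>0$, so $H''<0$ on $[0,1]$.

Over $L-1\leq t\leq L$, interpolate from the reduced metrics of \eqref{split} to those of $F^\flat$ by taking weighted geometric means, rescaled to have area $\pi z'/n$. The curvature forms are convex combinations, so they stay positive. Solving Poisson's equation for each $t$ gives a function $F^1$ with these reduced metrics and the same logarithmic coefficients. We may take $F^1=F_0+tF_1$ for $t\leq L-1$ and $F^1=F^\flat$ for $t\geq L$.

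Choose $f_1(t)$ with $f_1''>0$, with $f_1''=1$ for $t\leq L-1$, and with $f_1''=1/z'$ for $t\geq L$. For $t\geq L-2$ use the potential $F^1+(\Lambda/\kappa)f_1$. As $\kappa\to0$, formula \eqref{toda} shows that on $L-1\leq t\leq L$ the scalar curvature tends uniformly to twice the curvature of the reduced metrics. Fix $\kappa$ so small that $W>0$ and $s>0$ there.

\smallskip
\textit{Step 3: opening the cone.} Put $\varrho=x_1+x_2$. For $t\geq L$ the metric is toric on the quadrant $x_i\geq0$, with
\begin{equation}\label{cones}
2\Hess U=\frac{dx_1^2}{x_1}+\frac{dx_2^2}{x_2}+c_1\frac{dz'^2}{z'}+c_2\frac{d\varrho^2}{\varrho}
\end{equation}
and $(c_1,c_2)=(2\Lambda/\kappa,0)$. Suppose that only one extra term $c\,d\ell^2/\ell$ is present, with $\ell=v_1x_1+v_2x_2$, and put $\lambda_i=v_i(1+cv_i)$. Then
\[
H^{ab}=2x_a\delta_{ab}-\frac{2c\,v_av_bx_ax_b}{\lambda_1x_1+\lambda_2x_2},\qquad
s=\frac{4c\,(v_2\lambda_1x_1+v_1\lambda_2x_2)^2}{(\lambda_1x_1+\lambda_2x_2)^3}.
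\]
Thus \eqref{cones} has $s>0$ when exactly one $c_i$ is positive. Both derivatives $\partial s/\partial c_i$ are positive at $(0,0)$, so $s>0$ also for all small nonzero $(c_1,c_2)$ with $c_i\geq0$. Hence there is a smooth path $(c_1(\sigma),c_2(\sigma))$ along which $s>0$, equal to $(2\Lambda/\kappa,0)$ for $\sigma\leq1$ and to some $(0,c_0)$ for $\sigma\geq2$.

In \eqref{cones}, use the coefficients $c_1(\epsilon\log z')$ and $c_2(\epsilon\log\varrho)$. The result is still a Hessian. By homogeneity, $\varrho s$ differs by $O(\epsilon)$ from its value on a cone of the path. So $s>0$ for small $\epsilon>0$.

For large $\varrho$ the only extra term is now $k(\varrho)\,d\varrho^2$, with $k=c_0/\varrho$. For any such $k$, formula \eqref{abreu} gives
\[
s=2Q''/\varrho,\qquad Q=\varrho^3k/(1+\varrho k).
\]
At present $Q=c_0\varrho^2/(1+c_0)$. Further out, let $Q''$ decrease to zero and remain zero. Then $0<Q<\varrho^2$, so $k>0$. The scalar curvature is nonnegative and eventually vanishes, and $k$ is eventually a rational function which is $O(\varrho^{-2})$. The holomorphic coordinates, given by $\log|z_i|=\partial U/\partial x_i$, satisfy $|z_i|^2=2x_i(1+O(\varrho^{-1}))$ after a constant rescaling. Hence the resulting orbifold $X$ is AE.

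\smallskip
Finally, $z:X\setminus\{o\}\to(0,\infty)$ is a proper Morse function whose critical points lie over the vertices. At each vertex, $z$ increases along one edge and decreases along the other, so the index is $2$. The level sets for large $z$ are $3$-spheres. Up to homotopy, $X\setminus\{o\}$ is therefore obtained from $S^3$ by attaching $2$-cells, and is simply connected. This proves Theorem~\ref{model}.\qed

\section{Scalar-flat blow-ups}\label{sec_blowup}

Let $(X,\omega)$ be as in Theorem~\ref{blowup}. We first move all of the scalar curvature into many small balls. We then replace each ball by a piece of the Burns metric, and remove the remaining error.

\subsection{The scalar curvature measure}
For a K\"ahler form $\omega$ let $S(\omega)=\Ric(\omega)\wedge\omega=\frac s4\omega^2$. In holomorphic coordinates,
\[
S(\omega)=-\ddb\,\mathcal N(\omega),\qquad\mathcal N(\omega)=(\log\det\omega)\,\omega.
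\]
This defines $S$ as a distribution for continuous closed positive forms. If $\gamma=\ddb\varphi$, then
\begin{equation}\label{expand}
S(\omega+\gamma)=S(\omega)-\mathcal L\varphi-\ddb\,q(\gamma),
\end{equation}
where
\begin{align*}
\mathcal L\varphi&=\ddb\big((\tr_\omega\gamma)\,\omega\big)-\Ric(\omega)\wedge\gamma,\\
q(\gamma)&=\log\frac{(\omega+\gamma)^2}{\omega^2}\,(\omega+\gamma)-(\tr_\omega\gamma)\,\omega.
\end{align*}
Note that $q$ is a pointwise function of $\gamma$ which vanishes to second order. With $\mathcal D\varphi=\bar\partial\nabla^{1,0}\varphi$, the Bochner formula gives
\begin{equation}\label{energy}
\int\varphi\,\mathcal L\varphi=\|\mathcal D\varphi\|_{L^2}^2+\int|\partial\varphi|^2S(\omega)
\end{equation}
for compactly supported $\varphi$. We write $\omega_E=\ddb|z|^2$ on $\CC^2$.

\begin{lemma}\label{reg}
There is $c_0>0$ with the following property. Let $\theta_0,\theta_1$ be closed real $(1,1)$-forms on the unit ball $B_1$ with $|\theta_i-\omega_E|\leq c_0$. Suppose that $\theta_0$ is smooth, $\theta_1$ is H\"older continuous, and $S(\theta_1)=S(\theta_0)$. Then $\theta_1$ is smooth, and
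\[
\|\theta_1-\theta_0\|_{C^k(B_{1/2})}\leq C\|\theta_1-\theta_0\|_{L^2(B_1)},
\]
where $C$ depends only on $k$ and on bounds for the derivatives of $\theta_0$.
\end{lemma}

\begin{proof}
On a smaller ball write $\theta_1=\ddb\varphi$, with $\varphi$ bounded in $W^{2,8}$. A difference quotient $v$ of $\varphi$ solves $\ddb(\mathcal A\cdot\ddb v)=f$, where $f$ is bounded and $|\mathcal A-\mathcal N'(\omega_E)|\leq Cc_0$. This is an $L^\infty$-small perturbation of the biharmonic equation, in double divergence form. For small $c_0$, the interior Calder\'on--Zygmund estimate bounds $v$ in $W^{2,8}$. So $\varphi$ is bounded in $W^{3,8}\subset C^{2,1/2}$, and Schauder estimates then bound all its derivatives.

A local potential for $\theta_1-\theta_0$ now solves a homogeneous linear equation of the same kind, with controlled smooth coefficients. It can be chosen with $L^2$ norm at most $C\|\theta_1-\theta_0\|_{L^2}$, and the estimate follows.
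\end{proof}

Fix $\alpha=4/5$. For $(1,1)$-forms on $X$ put $\|\beta\|=\|\beta\|_{L^2}+\|\beta\|_{C^\alpha}$. Fix a connected smooth domain $\Omega$, relatively compact in the smooth locus, which contains the support of $S(\omega)$. For $4$-forms $f$ supported in $\Omega$, let $\|f\|_*$ be the norm dual to $W^{1,1}(\Omega)$.

\begin{lemma}\label{linear}
Compactly supported $(1,0)$ vector fields of class $W^{1,2}$ on $X$ satisfy
\begin{equation}\label{korn}
\|\nabla\xi\|_{L^2}+\|\xi\|_{L^4}\leq C\|\bar\partial\xi\|_{L^2}.
\end{equation}
If $f$ is supported in $\Omega$ and $\int f=0$, then $\mathcal L\varphi=f+\ddb\beta$ has a solution, linear in $(f,\beta)$, with $\|\ddb\varphi\|\leq C(\|f\|_*+\|\beta\|)$.
\end{lemma}

\begin{proof}
The Sobolev inequality and the Bochner formula give
\[
\|\xi\|_{L^4}\leq C\|\nabla\xi\|_{L^2},\qquad\|\nabla\xi\|_{L^2}^2\leq2\|\bar\partial\xi\|_{L^2}^2+C\int|\Ric||\xi|^2.
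\]
Suppose that $\|\nabla\xi_n\|_{L^2}=1$ and $\|\bar\partial\xi_n\|_{L^2}\to0$. Any weak limit is a holomorphic vector field in $L^4$. It vanishes on the end by the theorems of Hartogs and Liouville, and hence everywhere. Since $\Ric\in L^2$, Rellich's theorem gives $\int|\Ric||\xi_n|^2\to0$, a contradiction. This proves \eqref{korn}.

Complete $C_c^\infty(X)$ in the norm $\|\mathcal D\varphi\|_{L^2}$. By \eqref{korn}, this norm controls $\|\nabla^2\varphi\|_{L^2}+\|\nabla\varphi\|_{L^4}$. The form \eqref{energy} is bounded, and it is coercive because $S(\omega)\geq0$. Since $\int f=0$, the right-hand side of the equation is a bounded functional. The Lax--Milgram theorem gives a solution and the $L^2$ bound. The $C^\alpha$ bound follows from interior estimates on unit balls: Schauder estimates for the term $\ddb\beta$, and $W^{3,p}$ estimates with $p$ large for $f\in W^{-1,p}$.
\end{proof}

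\subsection{Concentrating the scalar curvature}
We may assume that $\mathfrak m=\int S(\omega)>0$. Let $\lambda>0$ be small. All constants below are independent of $\lambda$.

Take a maximal $\lambda$-separated subset of the support of $S(\omega)$, and divide the union of the $\lambda$-balls about its points into Voronoi cells $Q$. There are $O(\lambda^{-4})$ cells, and each contains a ball of radius $\lambda/2$. In the concentric ball of radius $\lambda/4$ place
\[
n_Q=\Big\lfloor\lambda^{-5}\int_QS(\omega)\Big\rfloor\leq C\lambda^{-1}
\]
points. The resulting points $p_1,\dots,p_N$ can be taken $10\delta$-separated, where $\delta$ is a fixed small multiple of $\lambda^{5/4}$. Define $\varepsilon$ by $4\pi^2\varepsilon^2N=\mathfrak m$. Since $N=\mathfrak m\lambda^{-5}+O(\lambda^{-4})$,
\begin{equation}\label{scales}
\varepsilon\asymp\delta^2\asymp\lambda^{5/2},\qquad
\lambda\varepsilon^{\alpha-1}\asymp\lambda^{1/2},\qquad
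\Big|\int_QS(\omega)-4\pi^2\varepsilon^2n_Q\Big|\leq C\lambda^5.
\end{equation}

At each $p_i$ choose holomorphic coordinates $z$, with uniform bounds, in which $\omega=\omega_E+O(|z|^2)$. Let $\sigma=R_0\varepsilon$, where $R_0$ is a large constant to be fixed. Choose a smooth function $\vartheta$ on $\RR$ with $\vartheta(x)=\log x$ for $x\geq1$, and a cutoff $\chi$ which equals $1$ on $[0,\frac12]$ and vanishes on $[1,\infty)$. For a constant form $h=\ddb|z|_h^2$ near $\omega_E$, set
\[
b_{i,h}=\varepsilon^2\,\ddb\Big[\chi\Big(\frac{|z|}\delta\Big)\Big(\vartheta\Big(\frac{|z|_h^2}{\sigma^2}\Big)+\log\frac{\sigma^2}{\delta^2}\Big)\Big].
\]
This form and its derivatives in $h$ satisfy
\begin{equation}\label{b}
|\nabla^kb_{i,h}|\leq C_k\varepsilon^2(\sigma+|z|)^{-2-k},
\end{equation}
with $C_k$ independent of $R_0$.

On $2\sigma\leq|z|\leq\delta/2$, the form $h+b_{i,h}$ equals the Burns metric
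\begin{equation}\label{burns}
\ddb\big(|z|_h^2+\varepsilon^2\log|z|_h^2\big),
\end{equation}
which is scalar-flat and extends to the blow-up of $\CC^2$ \cite{Le88}. Therefore
\[
S(h+b_{i,h})=\mu_{i,h}-\nu_{i,h},
\]
where $\mu_{i,h}$ is supported in $|z|<2\sigma$ and $\nu_{i,h}$ in $\delta/2\leq|z|\leq\delta$. These have the same integral, because $b_{i,h}$ has compact support. The determinant of \eqref{burns} relative to $h$ is $1+\varepsilon^2|z|_h^{-2}$, so Stokes' theorem on a large sphere shows that this integral is $4\pi^2\varepsilon^2$, for every $h$. By \eqref{b}, $\nu_{i,h}$ and its derivative in $h$ are uniformly bounded.

\begin{proposition}\label{outer}
For $R_0$ large and $\lambda$ small, there is a form $\gamma=\ddb\varphi$ with $\|\gamma\|\leq C\lambda$ such that, with $h_i=(\omega+\gamma)(p_i)$,
\[
\omega'=\omega+\gamma+\sum_ib_{i,h_i}\qquad\text{satisfies}\qquad S(\omega')=\sum_i\mu_{i,h_i}.
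\]
\end{proposition}

\begin{proof}
Write $\theta=\omega+\gamma$ and $b_i=b_{i,h_i}$, and let
\[
I_i=\mathcal N(\theta+b_i)-\mathcal N(\theta)-\mathcal N(h_i+b_i)+\mathcal N(h_i).
\]
This is supported in $|z|\leq\delta$. By \eqref{expand}, the equation to be solved is
\begin{equation}\label{fixed}
\mathcal L\varphi=f-\ddb\Big(q(\gamma)+\sum_iI_i\Big),\qquad f=S(\omega)-\sum_i\nu_{i,h_i}.
\end{equation}

The form $f$ is uniformly bounded and has integral zero. By \eqref{scales}, $|\int_Qf|\leq C\lambda\operatorname{vol}(Q)$ for each cell. The Poincar\'e inequality on $\lambda$-balls gives $\|f\|_*\leq C\lambda$. Each difference $\nu_{i,h}-\nu_{i,h'}$ has integral zero on a $\delta$-ball, so in the same way $\gamma\mapsto f$ has Lipschitz constant $O(\delta)$.

By Taylor's formula, $I_i$ is a bilinear expression in $\theta-h_i$ and $b_i$, with coefficients depending smoothly on $(\theta,h_i,b_i)$. Consider the ball of radius $r=\sigma$, or an annulus $|z|\asymp r$ with $\sigma\leq r\leq\delta$, and use the norm $\sup|\cdot|+r^\alpha[\,\cdot\,]_\alpha$. In this norm, $\theta-h_i$ is at most $C(r^2+r^\alpha\|\gamma\|)$, and $b_i$ is at most $C\varepsilon^2r^{-2}$. So $I_i$ is at most $Cr^\alpha(\varepsilon^{2-\alpha}+R_0^{-2}\|\gamma\|)$. The supports are disjoint and lie in $\Omega$, so
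\[
\Big\|\sum_iI_i\Big\|\leq C\big(\varepsilon^{2-\alpha}+R_0^{-2}\|\gamma\|\big).
\]
Differentiating the bilinear expression in $\gamma$ shows likewise that $\sum I_i$ has Lipschitz constant at most $C(\varepsilon^{2-\alpha}+R_0^{-2})$. Here $C$ is independent of $R_0$. Finally, $q$ has Lipschitz constant $O(\|\gamma\|)$.

Solving \eqref{fixed} by Lemma~\ref{linear} defines a map $\gamma\mapsto\ddb\varphi$. For $R_0$ large and $\lambda$ small, it is a contraction of a ball $\|\gamma\|\leq C\lambda$.
\end{proof}

Fix $R_0$, large enough also that $|b_i|$ is much smaller than $c_0$. We apply Lemma~\ref{reg} after rescaling, using uniformizing charts at the singular points. It shows that $\omega'$ is smooth, and gives three estimates.

First, comparing $\omega'$ with $h_i+b_i$ on $|z|\leq20\sigma$ gives
\begin{equation}\label{inner}
\omega'=h_i+b_i+\ddb v_i,\qquad|\nabla^kv_i|\leq C_k\lambda\varepsilon^{2+\alpha-k}\qquad\text{on }|z|\leq6\sigma.
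\end{equation}
Second, let $r$ equal $|z|$ in the balls $|z|\leq\delta$, and let $r=\delta$ elsewhere. About a point with $r\geq4\sigma$, the form $\omega'$ is scalar-flat on a coordinate ball of radius $r/4$, and has oscillation $O(\varepsilon^2r^{-2}+\lambda r^\alpha+r)$ there. Comparing it with a constant form and using \eqref{scales}, we get
\begin{equation}\label{gradient}
|\nabla^k\omega'|\leq C_kr^{1-k}(1+\varepsilon^2r^{-3})\qquad\text{for }k\geq1,\ r\geq4\sigma.
\end{equation}
Third, comparing $\omega'$ with $\omega$ on large balls in the end, and using $\gamma\in L^2$, gives $|\nabla^k\gamma|\leq C_k|x|^{-2-k}$ in the AE coordinates $x$.

\subsection{Proof of Theorem \ref{blowup}}
Let $\pi:Y\to X$ be the blow-up at $p_1,\dots,p_N$, and let $C_i\subset Y$ be the preimage of the ball $|z|\leq4\sigma$ about $p_i$. Define $\tilde\omega$ to be $\omega'$ outside the $C_i$, and
\[
\tilde\omega=\ddb\big(|z|_{h_i}^2+\varepsilon^2\log|z|_{h_i}^2+\chi_1(|z|/\sigma)\,v_i\big)\qquad\text{on }C_i.
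\]
Here $\chi_1$ vanishes on $[0,2]$ and equals $1$ on $[3,\infty)$. For small $\lambda$ this is a K\"ahler form on $Y$, and $\pi^*\omega\leq C\tilde\omega$. The form $S(\tilde\omega)$ is supported in the annuli $2\sigma\leq|z|\leq3\sigma$, and
\begin{equation}\label{mean}
\int_{C_i}S(\tilde\omega)=0.
\end{equation}
To see this, consider $h_i+b_i+\ddb(\chi_1v_i)$ on the ball $|z|\leq4\sigma$. It agrees with $\omega'$ near the boundary, so by Stokes' theorem its scalar curvature measure has integral $\int\mu_{i,h_i}$. That measure is $\mu_{i,h_i}+S(\tilde\omega)$.

The next estimate is uniform in the number of points.

\begin{lemma}\label{uniform}
With respect to $\tilde\omega$, smooth compactly supported $(1,0)$ vector fields on $Y$ satisfy
\[
\|\nabla\xi\|_{L^2}^2+\varepsilon^{-2}\sum_i\|\xi\|_{L^2(C_i)}^2\leq C\|\bar\partial\xi\|_{L^2}^2.
\]
\end{lemma}

\begin{proof}
Normalize $\|\bar\partial\xi\|_{L^2}=1$, and let $\xi'=\pi_*\xi$. This field is bounded, with derivative $O(|z|^{-1})$ at $p_i$, so it lies in $W^{1,2}(X)$. For a $(0,1)$-form $a$ on a surface, $|a|_\omega^2\,\omega^2$ is a constant multiple of $i\bar a\wedge a\wedge\omega$, which is monotone in $\omega$. So $\pi^*\omega\leq C\tilde\omega$ implies $\|\bar\partial\xi'\|_{L^2(X)}\leq C$. By \eqref{korn},
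\[
\|\nabla\xi'\|_{L^2(X)}+\|\xi'\|_{L^4(X)}\leq C.
\]
On the ball $|z|\leq\delta$, apply Hardy's inequality to $\xi'$ minus its mean. Since $\varepsilon^2\leq C\delta^4$, this yields
\[
\int_{\sigma\leq|z|\leq\delta}\varepsilon^4|z|^{-6}|\xi'|^2\leq C\int_{|z|\leq\delta}\big(|\nabla\xi'|^2+|\xi'|^2\big).
\]
The sum over $i$ of the right-hand sides is bounded. Outside the $C_i$ the two metrics are uniformly equivalent, and the difference of their connections is controlled by \eqref{gradient} and the decay of $\gamma$. Hence $\nabla\xi$ is bounded in $L^2(Y\setminus\bigcup C_i)$. The same inequality bounds $\varepsilon^{-2}\sum_i\int_{4\sigma\leq|z|\leq5\sigma}|\xi|^2$.

By \eqref{inner}, the metric $\varepsilon^{-2}\tilde\omega$ on $\{|z|\leq5\sigma\}$ converges smoothly as $\lambda\to0$, uniformly in $i$, to a fixed domain in the Burns metric. On this domain, $\|\eta\|_{W^{1,2}}\leq C\|\bar\partial\eta\|_{L^2}$ for compactly supported fields $\eta$, by ellipticity and unique continuation. Apply this to $\xi$, cut off between $4\sigma$ and $5\sigma$, and sum over $i$.
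\end{proof}

From now on we use $\hat\omega=\varepsilon^{-2}\tilde\omega$ to define all norms, as well as $\mathcal L$, $\mathcal D$ and $q$. By \eqref{inner} and \eqref{gradient}, $(Y,\hat\omega)$ has a cover of bounded multiplicity by holomorphic orbifold charts of a fixed size, in which the metric is uniformly bounded with all derivatives. So the Sobolev space $H^4$ is an algebra which embeds in $C^1$, with uniform constants. Lemma~\ref{uniform} gives
\begin{equation}\label{coercive}
\|\nabla^2\varphi\|_{L^2}^2+\sum_i\|\nabla\varphi\|_{L^2(C_i)}^2\leq C\|\mathcal D\varphi\|_{L^2}^2.
\end{equation}

By \eqref{inner}, $S(\hat\omega)$ and its derivatives are $O(\lambda\varepsilon^\alpha)$. They are supported in the sets $C_i$, which have bounded volume and number $N\asymp\varepsilon^{-2}$. By \eqref{coercive}, the form \eqref{energy} is therefore comparable to $\|\mathcal D\varphi\|_{L^2}^2$ for small $\lambda$. Using \eqref{scales}, \eqref{mean} and the Poincar\'e inequality on each $C_i$, we also obtain
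\[
\|S(\hat\omega)\|_{H^2}\leq C\lambda^{1/2},\qquad\Big|\int\varphi\,S(\hat\omega)\Big|\leq C\lambda^{1/2}\|\mathcal D\varphi\|_{L^2}.
\]

For $\beta\in H^4$, the Lax--Milgram theorem now solves $\mathcal L\varphi=S(\hat\omega)-\ddb\beta$, with $\|\ddb\varphi\|_{L^2}\leq C(\lambda^{1/2}+\|\beta\|_{L^2})$. Apply interior estimates to local potentials of $\ddb\varphi$, and sum over the charts. This gives
\[
\|\ddb\varphi\|_{H^4}\leq C\big(\lambda^{1/2}+\|\beta\|_{H^4}\big),
\]
and the solution is an affine function of $\beta$ with uniformly bounded linear part. Take $\beta=q(\gamma)$. For small $\lambda$, the map $\gamma\mapsto\ddb\varphi$ is a contraction of a ball of radius $O(\lambda^{1/2})$ in $H^4$. By \eqref{expand}, its fixed point $\hat\gamma$ satisfies $S(\hat\omega+\hat\gamma)=0$, and it is smooth by Lemma~\ref{reg}.

On the end, $\varepsilon^2(\hat\omega+\hat\gamma)-\omega$ lies in $L^2$ and tends to zero. Both metrics are scalar-flat there. Lemma~\ref{reg}, applied on balls of radius $|x|/2$, shows that the $k$th derivatives of the difference are $O(|x|^{-2-k})$. So $\varepsilon^2(\hat\omega+\hat\gamma)$ is AE.\qed

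\section{Groups at infinity}\label{sec_main}

\subsection{Proof of Theorem \ref{main}: existence}
Subgroups of $\U(2)$ are realized on minimal resolutions \cite{CS,LVsm}, which are simply connected. All the groups $\overline{D_{m,n}}$ are realized in \cite{LV}. By Lemma~\ref{D4}, it remains to find a simply connected example with group $\overline\Gamma$ whenever $\Gamma$ is non-cyclic and does not contain $D_4$.

Theorems \ref{model} and \ref{blowup} give a scalar-flat AE K\"ahler orbifold $Y$ with a single singular point $o$, with group $\Gamma$, such that $Y\setminus\{o\}$ is simply connected. It is anti-self-dual for the complex orientation. By \cite{TV,CLW}, the conformal structure of a scalar-flat anti-self-dual ALE end extends smoothly to its one-point orbifold compactification. Here the group at infinity is trivial, so $\infty$ is a smooth point of $\widehat Y=Y\cup\{\infty\}$.

Let $\hat g$ be a smooth orbifold metric in the conformal class of $\widehat Y$. The K\"ahler metric is $u^2\hat g$, where $u>0$ and the conformal Laplacian sends $u$ to a positive multiple of the Dirac mass at $\infty$. Pairing with the first eigenfunction shows that the conformal Laplacian is positive. It therefore has a positive Green's function $G_o$ with pole at $o$.

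The manifold $(\widehat Y\setminus\{o\},G_o^2\hat g)$ is simply connected, scalar-flat, anti-self-dual and ALE. Its coordinates at infinity come from coordinates at $o$ by an inversion, which reverses orientation. So its group at infinity is $\overline\Gamma$.

\subsection{Proof of Theorem \ref{main}: non-existence}
Suppose that $\Gamma$ contains $D_4$, and that $M$ is a scalar-flat anti-self-dual ALE manifold with group $\overline\Gamma$.

Let $a$ be a compactly supported closed $2$-form on $M$, and let $h$ be its $L^2$ harmonic part. Since $s=0$ and $\mathcal W^+=0$, the Weitzenb\"ock formula shows that $h^+$ is parallel, and hence zero. So $\int a\wedge a=\int h\wedge h\leq0$.

Truncate $M$ and glue it to a compact neighborhood $V$ of the exceptional divisor in the minimal resolution of $\CC^2/\Gamma$. The result is a closed negative definite four-manifold $Z$. By Donaldson's theorem, which holds for any fundamental group \cite{Do}, $H_2(Z;\ZZ)$ modulo torsion has an orthogonal basis of classes of square $-1$.

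A class of square $-2$ involves exactly two basis vectors. Each of the three neighbors of the central curve has product $1$ with it, and so shares exactly one basis vector with it. Two neighbors $v,v'$ therefore have a basis vector in common. Since $v\cdot v'=0$, they have both in common, and
\begin{equation}\label{parity}
v\equiv v'\pmod2.
\end{equation}
If the string of $v$ had a second curve, that curve would meet $v$ once and miss $v'$, contradicting \eqref{parity}. The same holds for $v'$, so two of the strings have length one. For $T_1$, $O_1$, $I_1$ and $I_7$, only one string has length one. This proves (i).

Finally, suppose that $M$ is simply connected. Then so is $Z$, and $H_2(Z;\ZZ)$ is free. By \eqref{parity}, $v-v'$ is a nonzero element of the kernel of $H_2(V;\ZZ/2\ZZ)\to H_2(Z;\ZZ/2\ZZ)$. But this map is injective, because
\[
H_3(Z,V;\ZZ/2\ZZ)\cong H^1(M;\ZZ/2\ZZ)=0.
\]
This contradiction, together with Lemma~\ref{D4}, proves (ii).\qed

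\end{document}
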